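\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SZ}{\mathrm{SZ}}
\newcommand{\dL}{\dim_{\mathrm{L}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\title[Uniform convergence of random eigenfunction series]{Uniform convergence of random eigenfunction series: confining potentials, random signs and thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

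\begin{abstract}
Imekraz and Latocca showed that a Salem--Zygmund condition governs the almost sure uniform convergence of Gaussian Hermite series in dimension $d\geq2$, on $\R^d$ as well as on the unit sphere. We prove the corresponding criterion for $-\Delta+V$, where $V$ grows like a power and need only be Lipschitz if $d\geq3$, and for arbitrary subgaussian coefficients in arbitrary orthonormal bases. For Gaussian coefficients we determine exactly which closed sets can replace the sphere. They include all sets of positive Hausdorff dimension. For random signs, every set of dimension larger than $d-1$ will do, and this threshold is sharp. The proof combines Riesz products with a Morawetz identity and uses no off-diagonal asymptotics of the spectral function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the results}

This paper builds on the work of Imekraz and Latocca \cite{IL}, who found the exact condition under which a Gaussian series of eigenfunctions of $-\Delta+|x|^2$ converges uniformly with probability one. We extend their theorem in three directions: the potential, the law of the coefficients, and the set on which convergence is tested.

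The question goes back to the series $\sum\pm c_n\cos(nx)$ of Paley and Zygmund \cite{PZ}. Salem and Zygmund \cite{SaZ} proved almost sure uniform convergence when
\[
\sum_{\ell\geq2}\frac{1}{\ell\sqrt{\log\ell}}\Big(\sum_{n\geq\ell}c_n^2\Big)^{1/2}<+\infty .
\]
On the circle this condition is not necessary. The exact criterion for Gaussian coefficients comes from the theorems of Dudley and Fernique \cite{Du,Fe}, and Marcus and Pisier \cite{MP} showed that signs obey the same criterion. Both facts rest on the group structure.

Motivated by dispersive equations with random data, Burq and Lebeau \cite{BL} randomized whole spectral clusters of an elliptic operator. For such series on a compact manifold, Imekraz \cite{Im22} obtained a necessary and sufficient condition, and showed that it persists on submanifolds and for several other randomizations. On $\R^d$, sufficient conditions were given in \cite{IRT} for the harmonic oscillator and in \cite[Section 4]{Im19} for $-\Delta+|x|^{2\alpha}$. As far as we know, \cite[Theorem 1]{IL} is the only converse on $\R^d$. It concerns the potential $|x|^2$, Gaussian coefficients, and convergence on spheres or circles centered at the origin.

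We now describe our series. Let $d\geq2$ and $\alpha\geq\frac12$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $H=-\Delta+V$ on $L^2(\R^d)$, where $V\geq0$ is locally Lipschitz and
\begin{equation}\label{hypV}
\langle x\rangle^{2\alpha}\lesssim1+V(x),\qquad |\nabla V(x)|\lesssim\langle x\rangle^{2\alpha-1}\quad\text{a.e.}
\end{equation}
If $d=2$, we also assume that $V$ is smooth outside a ball, where it satisfies $|\partial^\beta V(x)|\leq C_\beta|x|^{2\alpha-|\beta|}$ for all $\beta$. We decompose $L^2(\R^d)=\bigoplus_{n\geq0}E_n$ in one of two ways.
\begin{enumerate}[(A)]
\item $V(x)=|x|^2$, $\alpha=1$ and $E_n=\ker(H-2n-d)$.
\item $V$ is arbitrary, and $E_n$ is spanned by the eigenfunctions whose eigenvalue $\nu$ satisfies $Ln\leq\nu^{\frac{\alpha+1}{2\alpha}}<L(n+1)$. Here $L$ is any fixed number larger than a constant $L_0(d,V)$.
\end{enumerate}
In both cases $\dim E_n\simeq n^{d-1}$ for large $n$, and the elements of $E_n$ are continuous and vanish at infinity. Let $(\varphi_{n,k})_k$ be any real orthonormal basis of $E_n$. Let $X_{n,k}$ be independent real random variables such that, for some $\Lambda>0$,
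\begin{equation}\label{hypX}
\E[X_{n,k}]=0,\qquad \E[X_{n,k}^2]=1,\qquad \E[\exp(X_{n,k}^2/\Lambda^2)]\leq2 .
\end{equation}
Standard Gaussian variables and random signs are the main examples. To a distribution $f=\sum f_n$, with $f_n\in E_n$ and $\|f_n\|_2$ of at most polynomial growth, we attach
\[
f_n^X=\frac{\|f_n\|_{2}}{\sqrt{\dim E_n}}\sum_kX_{n,k}\varphi_{n,k},\qquad
\SZ(f)=\sum_{\ell\geq2}\frac{1}{\ell\sqrt{\log\ell}}\Big(\sum_{n\geq\ell}\frac{\|f_n\|_{2}^2}{n^{d/(\alpha+1)}}\Big)^{1/2},
\]
with $f_n^X=0$ if $E_n=\{0\}$.

The size of a non-empty closed set $K\subset\R^d$ will be measured as follows. Let $\dL K$ be the supremum (equal to $0$ if there is none) of the $s>0$ for which there are a probability measure $\mu$ on $K$ and $\kappa>0$ such that, for all small $r$,
\begin{equation}\label{dimL}
\text{every union of at most $r^{-s}$ open balls of radius $r$ has measure at most $1-\kappa$.}
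\end{equation}
For a fixed measure, the critical exponent is Ledrappier's lower capacity \cite{Le,Yo}. The number $\dL K$ is at least the Hausdorff dimension $\dH K$ (see Section \ref{sec-ex}).

\begin{mainth}\label{th1}
Let $K\subset\R^d$ be closed, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\dL K>0$ and the $X_{n,k}$ are Gaussian;
\item $\dL K>d-1$ (for instance $K=\R^d$);
\item $\dL K>0$, we are in case \textup{(A)}, and the $\varphi_{n,k}$ are the products $h_{k_1}(x_1)\cdots h_{k_d}(x_d)$ of one-dimensional Hermite functions.
\end{enumerate}
Then, for every $f$, these four properties are equivalent:
\begin{enumerate}[(i)]
\item $\SZ(f)<+\infty$;
\item almost surely, $\sum f_n^X$ converges uniformly on $\R^d$;
\item almost surely, $\sum f_n^X$ converges uniformly on $K$;
\item with positive probability, the partial sums of $\sum f_n^X$ are uniformly bounded on $K$.
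\end{enumerate}
Moreover, there is $n_0$ such that, whenever $f_n=0$ for $n<n_0$,
\begin{equation}\label{twosided}
\sup_N\ \E\Big[\sup_{K}\Big|\sum_{n\leq N}f_n^X\Big|\Big]\simeq\SZ(f).
\end{equation}
Neither $n_0$ nor the constants depend on $f$ or on the bases.
\end{mainth}

The theorem of \cite{IL} is the equivalence of (i), (ii) and (iii) in case (A), under (a), with $K=\mathbb S^{d-1}$. The restrictions on $K$ in Theorem \ref{th1} cannot be weakened:

\begin{mainth}\label{th2}
\begin{enumerate}[(1)]
\item If $\dL K=0$, there is $f$ with $\SZ(f)=+\infty$ such that $\sum f_n^X$ almost surely converges uniformly on $K$.
\item In case \textup{(A)}, let the $X_{n,k}$ be random signs and $K=[-1,1]^{d-1}\times\{0\}$. There are bases $(\varphi_{n,k})_k$ and $f$ with $\SZ(f)=+\infty$ such that $\sum f_n^X$ almost surely converges uniformly on $K$.
\end{enumerate}
\end{mainth}

\begin{rema}
For Gaussian series, uniform convergence on $K$ thus forces uniform convergence on $\R^d$ for every $f$ if and only if $\dL K>0$.
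\end{rema}

\begin{rema}
Taking $K=\R^d$, we see that signs and Gaussian variables give the same answer in every basis. This is an analogue of the Marcus--Pisier theorem with no group in the background. By Theorem \ref{th2}(2), the analogue fails on a hyperplane. For the sphere, which also has the borderline dimension $d-1$, signs are covered by (c). We leave open the case of the sphere with signs and an arbitrary basis.
\end{rema}

\begin{rema}
The statement is false for $d=1$. Since $\|h_n\|_\infty\simeq n^{-1/12}$, the terms of $\sum_j\pm2^{j/12}h_{2^j}$ do not tend to zero uniformly, although $\SZ$ is finite.
\end{rema}

\subsection{Sketch of the proof of Theorem \ref{th1}}

The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial. The implication (i) $\Rightarrow$ (ii) follows the mesh argument of \cite{SaZ,Im19,IL}, once the spectral function is bounded. The main point is (iv) $\Rightarrow$ (i).

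The method of \cite{Im22,IL} is to compute the Dudley distance of the process and compare it with that of a stationary process. In \cite{IL} the computation uses Mehler's formula and the comparison is of Slepian type. The first tool is lost for a general potential, and the second for signs.

Instead, we integrate the series against a random positive measure on $K$, a Riesz product, which favors the points where the series is large. We then bound the second moment of its total mass. This device is modeled on the exponential moments of \cite{SaZ} and on Kahane's multiplicative chaos \cite{Ka}. It only requires that the values of $f_n^X$ at two points be almost uncorrelated for \emph{most} pairs of points. For signs it also requires that, at most points, no single $\varphi_{n,k}$ be large. Both facts follow from a count of the places where an element of $E_n$ can be large.

To state this count, set $\lambda_n=(2n+d)^{1/2}$ in case (A) and $\lambda_n=(L(n+\frac12))^{\alpha/(\alpha+1)}$ in case (B), and let
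\[
m_n=\lambda_n^{d-1-1/\alpha},\qquad e_n(x,y)=\sum_k\varphi_{n,k}(x)\varphi_{n,k}(y).
\]

\begin{prop}\label{spec}
Let $A\subset\R^d\setminus\{0\}$ be compact and $0<\delta<\frac15$. For $n$ large enough,
\begin{gather}
\sup_{x\in\R^d}e_n(x,x)\lesssim m_n,\label{up}\\
\inf_{x\in A}e_n(x,x)\gtrsim m_n,\qquad \dim E_n\simeq n^{d-1}.\label{low}
\end{gather}
For $u\in E_n$, let $P(u)=\{x\in A:|u(x)|\geq\lambda_n^{-\delta}\sqrt{m_n}\}$. Let $\mathcal M(S)$ be the least number of open balls of radius $\lambda_n^{5\delta-1}$ needed to cover a set $S$. Then, for $n$ large enough, every $u\in E_n$ with $\|u\|_2=1$ and every real orthonormal basis of $E_n$ satisfy
\begin{equation}\label{peaks}
\mathcal M(P(u))\lesssim\lambda_n^{2\delta},\qquad \mathcal M\Big(\bigcup_kP(\varphi_{n,k})\Big)\lesssim\lambda_n^{d-1+2\delta}.
\end{equation}
\end{prop}

For the harmonic oscillator and for smooth potentials, bounds like \eqref{up} and \eqref{low} are well known, see for instance \cite{KT,KTZ,Im19}. We derive them for Lipschitz potentials from Morawetz's multiplier identity \cite{Mor}, used at a fixed energy as by Perthame and Vega \cite{PV}. In dimension two we also need a theorem of Smith and Zworski \cite{SmZ}. The proof of \eqref{peaks} borrows the Hal\'asz--Montgomery method for large values \cite{Mon}.

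Section \ref{sec-ex} illustrates the quantity $\dL$. Section \ref{sec-main} deduces Theorem \ref{th1} from Proposition \ref{spec}, which is proved in Section \ref{sec-spec}. Theorem \ref{th2} is proved in Appendix \ref{appA}, and two auxiliary lemmas in Appendices \ref{appB} and \ref{appC}. All functions are real. Implicit constants may depend on $d,V,L,\Lambda$ and on the fixed data $K,A,\delta$.

\section{Examples of sets on which convergence can be tested}\label{sec-ex}

If $s<s'<\dH K$, Frostman's lemma gives a probability measure on $K$ with $\mu(B(x,r))\lesssim r^{s'}$, and \eqref{dimL} follows. Hence $\dL K\geq\dH K$. In particular, assumption (a) covers every non-constant continuous arc and every middle-third Cantor set.

If $K$ is countable, any probability measure on $K$ gives mass larger than $1-\kappa$ to a finite set, so $\dL K=0$. Thus positive box dimension is not enough, as the set $\{0\}\cup\{1/n:n\geq1\}$, placed on a line, shows.

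Positive Hausdorff dimension is not necessary either. Split the positive integers into $D_0=\bigcup_{p\geq1}[(2p)!,(2p+1)!)$ and its complement $D_1$. Place on a line the sets
\[
K_\iota=\Big\{\sum_{i\in D_\iota}b_i3^{-i}:b_i\in\{0,1\}\Big\},\qquad\iota=0,1 .
\]
Each $D_\iota$ has lower density zero, so $\dL K_\iota=\dH K_\iota=0$. Let $\mu_\iota$ be the measure on $K_\iota$ given by independent uniform digits. For every $q$, one of the sets $D_\iota$ contains at least half of $\{1,\dots,q\}$. The corresponding $\mu_\iota$ gives mass $O(2^{-q/2})$ to every ball of radius $3^{-q}$. So $\frac12(\mu_0+\mu_1)$ satisfies \eqref{dimL} for some $s>0$, and $\dL(K_0\cup K_1)>0$. Convergence of the Gaussian series on one of these two sets does not imply (i), but convergence on both does.

\section{Proof of Theorem \ref{th1}}\label{sec-main}

Properties (i)--(iv) are insensitive to finitely many terms. We therefore assume $f_n=0$ for $n<n_0$, where $n_0$ is large and independent of $f$. Write
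\[
v_n(x)=\frac{(\varphi_{n,k}(x))_k}{\sqrt{m_n}},\qquad Z_n=\sum_kX_{n,k}v_{n,k},\qquad f_n^X=a_nZ_n .
\]
Since $\lambda_n\simeq n^{\alpha/(\alpha+1)}$, Proposition \ref{spec} gives $|v_n(x)|\leq C_0$ on $\R^d$, for the Euclidean norm, and $a_n^2\simeq\|f_n\|_2^2\,n^{-d/(\alpha+1)}$. Set
\[
N_j=2^{2^j},\qquad I_j=[N_j,N_{j+1}),\qquad\sigma_j=\Big(\sum_{n\in I_j}a_n^2\Big)^{1/2},\qquad S(a)=\sum_{j\geq0}2^{j/2}\sigma_j .
\]
We have $\sum_{\ell\in I_j}(\ell\sqrt{\log\ell})^{-1}\simeq2^{j/2}$. Moreover $\sigma_{j+1}\leq(\sum_{n\geq\ell}a_n^2)^{1/2}\leq\sum_{i\geq j}\sigma_i$ for $\ell\in I_j$, and the term $\ell=2$ controls $\sigma_0$. Hence $\SZ(f)\simeq S(a)$.

\subsection{Proof of the sufficient condition}

The next lemma is a version of the finite subset concentration of \cite{Im19}. It is proved in Appendix \ref{appB}.

\begin{lemm}\label{mesh}
There is $b\geq1$ such that, for all $N\geq2$ and $u\in E_0+\dots+E_N$,
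\[
|u(x)|\leq\frac{\|u\|_\infty}{N}\quad\text{if }|x|\geq N^b,\qquad |u(x)-u(y)|\leq\frac{\|u\|_\infty}{N}\quad\text{if }|x-y|\leq N^{-b}.
\]
\end{lemm}

If $Y_1,\dots,Y_M$ are linear combinations of the $X_{n,k}$ with variances at most $\sigma^2$, then \eqref{hypX} gives the standard bound
\begin{equation}\label{max}
\E\big[\max_iY_i^2\big]\lesssim\sigma^2\log(2M).
\end{equation}
By Lemma \ref{mesh} with $N=N_{j+1}$, the supremum of $|\sum_{n\in I_j}a_nZ_n|$ is at most twice its maximum on a fixed set of $N_j^{O(1)}$ points. Therefore
\begin{equation}\label{block}
\E\Big[\Big\|\sum_{n\in I_j}a_nZ_n\Big\|_\infty^2\Big]^{1/2}\lesssim2^{j/2}\sigma_j .
\end{equation}
Summing over $j$ gives the upper bound in \eqref{twosided}. If $S(a)<+\infty$, the same bound applied to $a\mathbf 1_{(N,N']}$ shows that the partial sums converge in $L^1(\Omega;C_0(\R^d))$. A series of independent vectors that converges in probability converges almost surely \cite[Chapters 2 and 6]{LT}, so (ii) holds.

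\subsection{Proof of the necessary condition}

We begin with the Riesz product argument.

\begin{prop}\label{riesz}
Let $\mu$ be a probability measure on $K$. Suppose that there are $\gamma>0$ and Borel sets $G_n\subset K$ such that, for $n\geq n_0$,
\begin{equation}\label{G1}
\int_{G_n}|v_n|^2\,d\mu\gtrsim1,\qquad\iint_{G_n\times G_n}|v_n(x)\cdot v_n(y)|\,d\mu(x)\,d\mu(y)\lesssim n^{-\gamma}.
\end{equation}
Suppose also that the $X_{n,k}$ are Gaussian, or else that they are random signs and
\begin{equation}\label{G2}
\max_k|v_{n,k}(x)|\lesssim n^{-\gamma}\qquad\text{for all }x\in G_n .
\end{equation}
Then $Z=\sum_{n\geq n_0}a_nZ_n$ satisfies $\E[\sup_K|Z|]\gtrsim S(a)$ for every finitely supported $a$.
\end{prop}

\begin{proof}
We ignore the blocks with $\sigma_j=0$. For a small constant $\beta>0$ and $n\in I_j$, set
\[
w_{n,k}(x)=\beta\,2^{j/2}\frac{a_n}{\sigma_j}\,v_{n,k}(x)\mathbf 1_{G_n}(x).
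\]
Define $W(x)=\prod_{n,k}\exp(w_{n,k}(x)X_{n,k}-\frac12w_{n,k}(x)^2)$ in the Gaussian case, and $W(x)=\prod_{n,k}(1+w_{n,k}(x)X_{n,k})$ in the case of signs. In the latter case \eqref{G2} gives $|w_{n,k}|\lesssim\beta2^{j/2}N_j^{-\gamma}$, so $|w_{n,k}|\leq1$ if $\beta$ is small. In both cases $W\geq0$, and independence gives
\[
\E[X_{n,k}W(x)]=w_{n,k}(x),\qquad\E[W(x)W(y)]\leq\exp\Big(\sum_{n,k}w_{n,k}(x)w_{n,k}(y)\Big).
\]
The first formula and \eqref{G1} yield
\begin{equation}\label{first}
\E\int ZW\,d\mu=\beta\sum_j\frac{2^{j/2}}{\sigma_j}\sum_{n\in I_j}a_n^2\int_{G_n}|v_n|^2\,d\mu\gtrsim\beta S(a).
\end{equation}

The exponent in the second formula is at most $\beta^2\sum_j2^j\rho_j(x,y)$, where
\[
\rho_j(x,y)=\sum_{n\in I_j}\frac{a_n^2}{\sigma_j^2}\,|v_n(x)\cdot v_n(y)|\,\mathbf 1_{G_n}(x)\mathbf 1_{G_n}(y).
\]
We have $\rho_j\leq C_0^2$ and $\iint\rho_j\,d\mu\,d\mu\lesssim N_j^{-\gamma}$. Consider the pairs $(x,y)$ for which $j$ is the largest index with $\rho_j(x,y)>4^{-j}$. By Markov's inequality they form a set of measure $O(4^jN_j^{-\gamma})$, and on this set the exponent is at most $\beta^2(C_0^22^{j+1}+2)$. Where there is no such index, the exponent is at most $2\beta^2$. Fix $\beta$ so small that also $\exp(\beta^2C_0^22^{j+1})\leq N_j^{\gamma/2}$ for all $j$. Then
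\[
\E\Big[\Big(\int W\,d\mu\Big)^2\Big]\lesssim1+\sum_j4^jN_j^{-\gamma/2}\lesssim1 .
\]
Since $\int ZW\,d\mu\leq\sup_K|Z|\int W\,d\mu$, the Cauchy--Schwarz inequality and \eqref{first} give $\E[\sup_K|Z|^2]^{1/2}\gtrsim S(a)$. The Kahane--Khintchine inequalities \cite[Chapters 3 and 4]{LT} allow us to replace the second moment by the first.
\end{proof}

\begin{prop}\label{good}
Under \textup{(a)}, \textup{(b)} or \textup{(c)}, there are $\mu$, $\gamma$, $n_0$ and $(G_n)$ satisfying \eqref{G1}. Under \textup{(b)} or \textup{(c)}, they can be chosen to satisfy \eqref{G2} as well.
\end{prop}

\begin{proof}
\textbf{Step 1.} Choose $0<s<\dL K$, with $s>d-1$ under (b). Let $\mu$ and $\kappa$ satisfy \eqref{dimL} with an exponent $s_1>s$, and put
\[
\Gamma_r=\{x\in K:\mu(B(x,2r))\leq r^s\}.
\]
A $4r$-separated subset of $K\setminus\Gamma_r$ has at most $r^{-s}$ points. So for small $r$ the set $K\setminus\Gamma_r$ is covered by at most $(4r)^{-s_1}$ balls of radius $4r$, whence $\mu(\Gamma_r)\geq\kappa$. On the other hand, a ball of radius $r$ that meets $\Gamma_r$ has measure at most $r^s$.

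Fix a compact set $A\subset K\setminus\{0\}$ with $\mu(K\setminus(A\cup\{0\}))\leq\kappa/2$. As $\mu(\Gamma_r\cap\{0\})\leq r^s$, we have $\mu(\Gamma_r\cap A)\geq\kappa/3$ for small $r$.

\textbf{Step 2.} Choose $\delta>0$ with $(1-5\delta)s\geq3\delta$, and with $(1-5\delta)s\geq d-1+3\delta$ under (b). Let $r_n=\lambda_n^{5\delta-1}$ and $G_n'=\Gamma_{r_n}\cap A$. The first half of \eqref{G1} holds for $G_n'$ by \eqref{low}.

For $x\in A$, the function $u=e_n(x,\cdot)/\sqrt{e_n(x,x)}$ is a unit vector of $E_n$, and $|v_n(x)\cdot v_n(y)|\lesssim|u(y)|/\sqrt{m_n}\lesssim1$. By \eqref{peaks}, $\mu(G_n'\cap P(u))\lesssim\lambda_n^{2\delta}r_n^s\leq\lambda_n^{-\delta}$. Outside $P(u)$ we have $|u|/\sqrt{m_n}<\lambda_n^{-\delta}$ on $A$. Hence
\[
\int_{G_n'}|v_n(x)\cdot v_n(y)|\,d\mu(y)\lesssim\lambda_n^{-\delta},
\]
which gives the second half of \eqref{G1}.

\textbf{Step 3.} Under (a), take $G_n=G_n'$. Under (c), take $G_n=G_n'$ again. The bound $|h_k|\lesssim(1+k)^{-1/4}$ on compact sets gives $|v_{n,k}|\lesssim n^{-1/4}$ on $A$, which is \eqref{G2}. Under (b), take $G_n=G_n'\setminus\bigcup_kP(\varphi_{n,k})$. Then \eqref{G2} holds by the definition of $P$. By \eqref{peaks} we have removed a set of measure $O(\lambda_n^{d-1+2\delta}r_n^s)=O(\lambda_n^{-\delta})$, so \eqref{G1} still holds.
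\end{proof}

A classical symmetrization reduces general coefficients to signs.

\begin{lemm}\label{symm}
Let $u_1,\dots,u_M$ belong to a normed space, let $X_i$ be independent variables satisfying \eqref{hypX}, and let $\ep_i$ be random signs. Put $B=\E\|\sum\ep_iu_i\|$. Then $\PP(\|\sum X_iu_i\|\geq cB)\geq c$ for some $c>0$ depending only on $\Lambda$.
\end{lemm}

\begin{proof}
Let $(X_i')$ be an independent copy of $(X_i)$, and set $Y_i=X_i-X_i'$ and $\xi_i=\min(1,|Y_i|)$. Since $\E Y_i^2=2$ and $\E Y_i^4\lesssim1$, we have $\E\xi_i\geq c'>0$.

The function $\Phi(\xi)=\E_\ep\|\sum\ep_i\xi_iu_i\|$ is convex. By the contraction principle \cite[Theorem 4.4]{LT}, it is non-decreasing in each $\xi_i\geq0$. Thus $\Phi(\xi)\leq B$ and $\E\Phi(\xi)\geq c'B$, so that $\Phi(\xi)\geq c'B/2$ with probability at least $c'/2$.

Conditionally on $(|Y_i|)$, the sum $\sum Y_iu_i$ is a Rademacher sum whose mean norm is at least $\Phi(\xi)$. By the Kahane--Khintchine and Paley--Zygmund inequalities, its norm is at least $\Phi(\xi)/2$ with conditional probability bounded below. Finally, $\|\sum Y_iu_i\|\leq\|\sum X_iu_i\|+\|\sum X_i'u_i\|$.
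\end{proof}

We can now finish the proof. Under (b) or (c), apply Propositions \ref{riesz} and \ref{good} to signs, and then Lemma \ref{symm}. Under (a), apply the two propositions to Gaussian variables, and then the Kahane--Khintchine and Paley--Zygmund inequalities. In all cases we obtain $c>0$ such that, for every $N$,
\[
\PP\Big(\sup_K\Big|\sum_{n\leq N}f_n^X\Big|\geq c\,S(a\mathbf 1_{[0,N]})\Big)\geq c .
\]
This gives the lower bound in \eqref{twosided}. If $S(a)=+\infty$, the partial sums are unbounded on $K$ with probability at least $c$, hence with probability one by Kolmogorov's zero-one law. So (iv) implies (i). \qed

\section{Proof of Proposition \ref{spec}}\label{sec-spec}

\subsection{Preliminaries}

Let $(\phi_j)$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\nu_j$. For a large parameter $\lambda$ we write
\[
R=\lambda^{1/\alpha},\qquad w=\lambda/R,\qquad m=\lambda^{d-1}/R,\qquad t=\lambda^{-2}.
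\]
Take $\lambda=\lambda_n$, so that $m=m_n$ and $\lambda R\simeq n$. In case (A), $E_n$ corresponds to the eigenvalue $\lambda^2$. In case (B), it corresponds to an interval of eigenvalues that, for large $n$, contains $\{|\nu-\lambda^2|\leq Lw/4\}$ and is contained in $\{|\nu-\lambda^2|\leq2Lw\}$.

Since $V\geq0$, the space $C_c^\infty(\R^d)$ is a core for $H$, and
\begin{equation}\label{heat}
0\leq e^{-sH}(x,y)\leq p_s(x-y),\qquad p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}
\end{equation}
(see \cite{Si}). If $u$ is a combination of eigenfunctions with $\nu_j\leq2\lambda^2$, then \eqref{hypV} gives $\|\langle x\rangle^\alpha u\|_2\lesssim\lambda\|u\|_2$. Hence
\begin{equation}\label{conc}
\|u\|_2^2\leq2\int_{|x|\leq CR}u^2 .
\end{equation}

Let $u\in C_c^\infty(\R^d)$ and $F=(H-\lambda^2)u$. For smooth $\theta$ and $\Psi$, integration by parts gives
\begin{gather}
\int\theta|\nabla u|^2=\int\theta(\lambda^2-V)u^2+\int\theta uF+\frac12\int u^2\Delta\theta,\label{energy}\\
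2\int\nabla^2\Psi(\nabla u,\nabla u)-\frac12\int u^2\Delta^2\Psi=\int u^2\,\nabla\Psi\cdot\nabla V+\int F\,(2\nabla\Psi\cdot\nabla u+u\Delta\Psi).\label{mor}
\end{gather}
For all the weights used below, both identities extend by density to the domain $D(H)$.

Given $x_0\in\R^d$ and $\rho>0$, we take $\Psi=(\rho^2+|x-x_0|^2)^{1/2}$ and $\theta=\rho^2\Psi^{-3}$, and we define
\begin{gather*}
\cN(u)^2=\langle Hu,u\rangle+\lambda^2\|u\|_2^2,\qquad\cE(u)=\int\theta\,(|\nabla u|^2+\lambda^2u^2),\\
\cR(u)=\frac{\cN(u)^2}{R}+\int|F|\Big(|\nabla\Psi||\nabla u|+\frac{|u|}{\rho}\Big).
\end{gather*}
Fix $c_1>0$ such that $V\leq\lambda^2/2$ on $B(0,2c_1R)$ for all large $\lambda$.

\begin{lemm}\label{morl}
There is $T_0\geq1$ such that, for large $\lambda$ and all $u\in D(H)$:
\begin{enumerate}[(1)]
\item if $d\geq3$, then $\int\rho^4\Psi^{-7}u^2\lesssim\cR(u)$ for all $x_0$ and $\rho$;
\item if $d\geq2$, $|x_0|\leq c_1R$ and $T_0/\lambda\leq\rho\leq R$, then $\cE(u)\lesssim\cR(u)$.
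\end{enumerate}
The constants depend only on $d$ and $V$.
\end{lemm}

\begin{proof}
We have $|\nabla\Psi|\leq1$, $0\leq\Delta\Psi\leq d/\rho$, $\nabla^2\Psi\geq\theta\,\mathrm{Id}$ and
\[
-\Delta^2\Psi=(d-1)(d-3)\Psi^{-3}+6(d-3)\rho^2\Psi^{-5}+15\rho^4\Psi^{-7}.
\]
Also $|\nabla V|\lesssim R^{2\alpha-1}+\langle x\rangle^{2\alpha}/R\lesssim(\lambda^2+V)/R$. So the right-hand side of \eqref{mor} is $O(\cR(u))$, and (1) follows.

For (2), note that $|\Delta^2\Psi|+|\Delta\theta|\lesssim\Psi^{-3}\leq T_0^{-2}\lambda^2\theta$. Thus \eqref{mor} gives
\[
\int\theta|\nabla u|^2\leq C\cR(u)+CT_0^{-2}\lambda^2\int\theta u^2 .
\]
We have $\theta\leq1/\rho$ everywhere, and $\theta\lesssim1/R$ outside $B(0,2c_1R)$. The latter bound gives $\int\theta Vu^2\leq\frac12\lambda^2\int\theta u^2+C\cN(u)^2/R$. Hence \eqref{energy} yields
\[
\frac{\lambda^2}{2}\int\theta u^2\leq\int\theta|\nabla u|^2+C\cR(u)+CT_0^{-2}\lambda^2\int\theta u^2 .
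\]
It remains to combine the two inequalities and choose $T_0$ large.
\end{proof}

If $u$ is a combination of eigenfunctions with $|\nu_j-\lambda^2|\lesssim w$, then $\|F\|_2\lesssim w\|u\|_2$ and $\cN(u)\lesssim\lambda\|u\|_2$. For such $u$ and $\rho\geq1/\lambda$,
\begin{equation}\label{Rcl}
\cR(u)\lesssim\lambda^2R^{-1}\|u\|_2^2 .
\end{equation}

In dimension two we use the following result. It is the theorem of Smith and Zworski \cite{SmZ}, made uniform in the potential in Appendix \ref{appC}.

\begin{lemm}\label{sz}
Let $\mathcal W$ be a bounded set of real functions in $C^\infty(\overline B)$, where $B$ is the unit disc of $\R^2$. There is $C$ with the following property. If $W\in\mathcal W$, $0<h\leq1$, and $U\in H^2(\R^2)$ is supported in $\frac12B$ with $\|U\|_2\leq1$ and $\|(-h^2\Delta+W)U\|_2\leq h$, then $|U(0)|\leq Ch^{-1/2}$.
\end{lemm}

\subsection{Proof of \eqref{up}}

We show that, for all large $\lambda$ and all $x_0\in\R^d$,
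\begin{equation}\label{unit}
\sum_{|\nu_j-\lambda^2|\leq w}\phi_j(x_0)^2\lesssim m,
\end{equation}
with a constant depending only on $d$ and $V$. Covering the spectral interval of $E_n$ by boundedly many such windows then gives \eqref{up}.

We must prove $u(x_0)^2\lesssim m$ for every unit vector $u$ in the span of these $\phi_j$. The function $\tilde u=e^{tH}u$ lies in the same span and $\|\tilde u\|_2\leq e^2$. By \eqref{heat} and Jensen's inequality,
\begin{equation}\label{submean}
u(x_0)^2\leq\int p_t(x-x_0)\,\tilde u(x)^2\,dx .
\end{equation}

\textbf{The case $d\geq3$.} With $\rho=1/\lambda$ we have $p_t(x-x_0)\lesssim\lambda^{d-3}\rho^4\Psi^{-7}$. Lemma \ref{morl}(1) and \eqref{Rcl} give $u(x_0)^2\lesssim\lambda^{d-3}\lambda^2/R=m$.

\textbf{The case $d=2$.} Choose $C_1$ such that $V\geq2\lambda^2$ for $|x|\geq C_1R/4$. We distinguish three regions.

If $|x_0|\leq c_1R$, take $\rho=T_0/\lambda$. Then $p_t(x-x_0)\lesssim\lambda\theta$, and Lemma \ref{morl}(2) gives $u(x_0)^2\lesssim\cE(\tilde u)/\lambda\lesssim m$.

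If $|x_0|\geq C_1R$, apply \eqref{energy} to $\tilde u$ with the weight $\vartheta(x/R)$. Here $0\leq\vartheta\leq1$ is smooth, vanishes for $|x|\leq C_1/4$ and equals $1$ for $|x|\geq C_1/2$. We get $\lambda^2\int\vartheta(x/R)\tilde u^2\lesssim w+R^{-2}\lesssim w$. Then \eqref{submean} gives $u(x_0)^2\lesssim w+\lambda^2e^{-c(\lambda R)^2}\lesssim m$.

If $c_1R\leq|x_0|\leq C_1R$, let $r=c_1R/2$ and $h=1/(\lambda r)$. Take $\chi\in C_c^\infty(\frac12B)$ with $\chi(0)=1$, and set
\[
W(y)=\lambda^{-2}V(x_0+ry)-1,\qquad U(y)=r\chi(y)u(x_0+ry).
\]
By our assumption on $V$ in dimension two, these $W$ stay in a bounded subset of $C^\infty(\overline B)$. Moreover $\|U\|_2\lesssim1$ and
\[
\|(-h^2\Delta+W)U\|_2\lesssim\lambda^{-2}\|F\|_2+h^2(r\|\nabla u\|_2+1)\lesssim h .
\]
Lemma \ref{sz} gives $u(x_0)^2\lesssim r^{-2}h^{-1}\simeq m$.

\subsection{Proof of \eqref{low}}

In case (A), $\dim E_n=\binom{n+d-1}{d-1}$. By \cite[Propositions 4.1 and 4.2]{IL},
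\[
e_n(x,x)=\pi^{-\frac{d-1}2}\sum_{k+2\ell=n}\frac{\Gamma(\ell+\frac{d-1}{2})}{\ell!\,\Gamma(\frac{d-1}2)}\,h_k(|x|)^2,\qquad h_k(y)^2=\frac{1+(-1)^k\cos(2y\sqrt{2k})}{\pi\sqrt{2k}}+O\Big(\frac1k\Big),
\]
the second formula being locally uniform in $y$. We keep only the terms with $n/4\leq k\leq n/2$. For $x\in A$, the phase $2|x|\sqrt{2k}$ then moves by steps of size $\simeq n^{-1/2}$ across an interval of length $\simeq n^{1/2}$. So the cosine is at most $\frac12$ in absolute value for a fixed proportion of these $k$. Therefore $e_n(x,x)\gtrsim n\cdot n^{(d-3)/2}n^{-1/2}\simeq m_n$.

In case (B), we prove that there is $T$, depending only on $d$ and $V$, such that for large $\lambda$
\begin{equation}\label{lowB}
\sum_{|\nu_j-\lambda^2|\leq T^2w}\phi_j(x_0)^2\geq m\qquad\text{whenever }|x_0|\leq c_1R .
\end{equation}
With $L_0=4T^2$, this gives the first part of \eqref{low}, and also $\dim E_n\gtrsim mR^d\simeq n^{d-1}$. The reverse bound on $\dim E_n$ follows from \eqref{up} and from \eqref{conc} summed over a basis.

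Let $T\geq T_0+2$, $\lambda R\geq T^2$ and $\rho=T/\lambda$, and suppose that \eqref{lowB} fails at $x_0$. In the next three steps, constants do not depend on $T$. The idea is that a point source at $x_0$ could then be resolved by a function with too little energy near $x_0$.

\textbf{Step 1.} Let $\psi=e^{-tH}(\cdot,x_0)=\sum_je^{-t\nu_j}\phi_j(x_0)\phi_j$, so that $0\leq\psi\leq p_t(\cdot-x_0)$ and $\|\psi\|_2^2\lesssim\lambda^d$. Let $g$ be the part of this sum with $|\nu_j-\lambda^2|\leq T^2w$. By assumption $\|g\|_2^2\leq m$. Put $z=(H-\lambda^2)^{-1}(\psi-g)$, the inverse being taken on the remaining eigenfunctions.

We use \eqref{unit} on intervals of length $w$ when $|\nu_j-\lambda^2|\leq\lambda^2/2$, and the bound on $\|\psi\|_2$ otherwise. This gives
\[
\cN(z)^2=\sum_{|\nu_j-\lambda^2|>T^2w}\frac{\nu_j+\lambda^2}{(\nu_j-\lambda^2)^2}\,e^{-2t\nu_j}\phi_j(x_0)^2\lesssim\frac{\lambda^2m}{T^2w^2}+\lambda^{d-2}\lesssim\frac{\lambda^{d-1}R}{T^2}.
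\]

\textbf{Step 2.} We apply Lemma \ref{morl}(2) to $z$, for which $F=\psi-g$. The contribution of $g$ to $\cR(z)$ is $O(\|g\|_2\,\cN(z))=O(\lambda^{d-1}/T)$. For $\psi$, we use $|\nabla\Psi|\leq|x-x_0|/\rho$ and $1/\theta\leq\rho\langle\lambda(x-x_0)\rangle^3$. By Cauchy--Schwarz, its contribution is at most
\[
\frac1\rho\Big(\int\frac{p_t(x-x_0)^2\,(|x-x_0|^2+\lambda^{-2})}{\theta}\,dx\Big)^{1/2}\cE(z)^{1/2}\lesssim\Big(\frac{\lambda^{d-1}}{T}\Big)^{1/2}\cE(z)^{1/2}.
\]
Consequently $\cE(z)\lesssim\lambda^{d-1}/T$. As $\theta\gtrsim1/\rho$ on $B(x_0,\rho)$, we obtain
\begin{equation}\label{zloc}
\|z\|_{L^2(B(x_0,\rho))}^2\lesssim\rho\lambda^{-2}\cE(z)\lesssim\lambda^{d-4}.
\end{equation}

\textbf{Step 3.} Let $\zeta^2=\lambda^2-V(x_0)\in[\lambda^2/2,\lambda^2]$, and let $J(x)$ be the mean of $\cos(\zeta\,\omega\cdot(x-x_0))$ over $\omega\in\mathbb S^{d-1}$. Then $(\Delta+\zeta^2)J=0$, $J(x_0)=1$ and
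\[
|J|+\lambda^{-1}|\nabla J|\lesssim\langle\lambda(x-x_0)\rangle^{-(d-1)/2}.
\]
Take $\chi\in C_c^\infty(B(0,1))$ with $\chi(0)=1$. Put $U=\chi((x-x_0)/\rho)J$ and $Q=(H-\lambda^2)U$. On $B(x_0,\rho)$ we have $|V-V(x_0)|\lesssim\rho\lambda^2/R\leq\lambda^2/T$. Hence $|Q|\lesssim\lambda^2T^{-1}\langle\lambda(x-x_0)\rangle^{-(d-1)/2}$ on this ball, and $Q=0$ elsewhere. It follows that
\[
\|Q\|_\infty\lesssim\lambda^2/T,\qquad\|Q\|_2^2\lesssim\lambda^{4-d}/T,\qquad\|U\|_2^2\lesssim T\lambda^{-d}.
\]
On the one hand, Duhamel's formula and \eqref{heat} give
\[
\langle\psi,U\rangle=(e^{-tH}U)(x_0)=e^{-1}U(x_0)-\int_0^te^{-\lambda^2(t-s)}(e^{-sH}Q)(x_0)\,ds=e^{-1}+O(1/T).
\]
On the other hand, \eqref{zloc} and $\|g\|_2^2\leq m$ give
\[
|\langle\psi,U\rangle|=|\langle z,Q\rangle+\langle g,U\rangle|\lesssim T^{-1/2}+\Big(\frac{T}{\lambda R}\Big)^{1/2}\lesssim T^{-1/2}.
\]
These are incompatible once $T$ is large, which proves \eqref{lowB}.

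\subsection{Proof of \eqref{peaks}}

Let $\lambda=\lambda_n$. Fix $\chi\in C_c^\infty(\R^d)$, with $0\leq\chi\leq1$, equal to $1$ within distance $1$ of $A$. Define
\[
\|z\|_*^2=\|z\|_2^2+\lambda^{-2}\|(\Delta+\lambda^2)z\|_2^2,\qquad q(u)=R\,\|\chi u\|_*^2 .
\]

\textbf{Step 1.} We claim that
\begin{equation}\label{q}
q(u)\lesssim\|u\|_2^2\quad\text{for }u\in E_n,\qquad\sum_kq(\varphi_{n,k})\lesssim\lambda^{d-1}.
\end{equation}
Indeed, $(\Delta+\lambda^2)u=Vu-F$ and $V$ is bounded on the support of $\chi$. So
\[
q(u)\lesssim R\int_{\operatorname{supp}\chi}\big(u^2+\lambda^{-2}|\nabla u|^2+\lambda^{-2}F^2\big).
\]
The first bound in \eqref{q} follows from Lemma \ref{morl}(2) with $x_0=0$ and $\rho=1$, from \eqref{Rcl}, and from $\lambda^{-2}\|F\|_2^2\lesssim R^{-2}\|u\|_2^2$.

The sum in \eqref{q} is the trace of a quadratic form, so we may compute it on the eigenfunctions $\phi_j\in E_n$. For these, $|F|\lesssim\lambda|\phi_j|$. Identity \eqref{energy}, with a fixed compactly supported weight, then gives $q(\phi_j)\lesssim R\int_{B'}\phi_j^2$ for a fixed ball $B'$. By \eqref{up}, the sum is $O(Rm)=O(\lambda^{d-1})$.

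\textbf{Step 2.} Let $u\in E_n$ with $\|u\|_2=1$. Since $F\in E_n$, \eqref{up} gives $|u|\lesssim\sqrt m$ and $|F|\lesssim w\sqrt m$. For $y\in A$ we therefore have
\[
p_t*u(y)-e^{-1}u(y)=\int_0^te^{-\lambda^2(t-s)}\,p_s*(Vu-F)(y)\,ds=O(\sqrt m/\lambda),
\]
and also $p_t*((1-\chi)u)(y)=O(\sqrt m/\lambda)$. So, for large $n$,
\begin{equation}\label{large}
|p_t*(\chi u)(y)|\geq\tfrac13\lambda^{-\delta}\sqrt m\qquad\text{for all }y\in P(u).
\end{equation}

\textbf{Step 3.} In the Hilbert space $(H^2(\R^d),\|\cdot\|_*)$, the functional $z\mapsto p_t*z(y)$ is represented by a vector $k_y$, and
\[
\langle k_y,k_{y'}\rangle_*=\frac1{(2\pi)^d}\int\frac{e^{i\xi\cdot(y-y')}\,e^{-2t|\xi|^2}}{1+\lambda^{-2}(|\xi|^2-\lambda^2)^2}\,d\xi .
\]
We use polar coordinates and the decay of the Fourier transform of the sphere:
\[
|\langle k_y,k_{y'}\rangle_*|\lesssim\int_0^\infty\frac{e^{-2\tau^2/\lambda^2}\,\tau^{d-1}\langle\tau(y-y')\rangle^{-1/2}}{1+(\tau-\lambda)^2}\,d\tau\lesssim\lambda^{d-1}\langle\lambda(y-y')\rangle^{-1/2}.
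\]
The last step holds because the numerator is at most a constant times the final expression, for every $\tau$.

Let $y_1,\dots,y_M$ be a maximal $\lambda^{5\delta-1}$-separated subset of $P(u)$. By Schur's test, the Gram matrix of the $k_{y_i}$ has norm $O(\lambda^{d-1}(1+M\lambda^{-5\delta/2}))$. Together with \eqref{large}, this gives
\[
M\lambda^{-2\delta}m\lesssim\sum_i|\langle\chi u,k_{y_i}\rangle_*|^2\lesssim m\,(1+M\lambda^{-5\delta/2})\,q(u).
\]
As $q(u)\lesssim1$, the term containing $M$ on the right can be absorbed when $n$ is large. Thus $\mathcal M(P(u))\leq M\lesssim\lambda^{2\delta}q(u)$, and both parts of \eqref{peaks} follow from \eqref{q}. \qed

\appendix

\section{Proof of Theorem \ref{th2}}\label{appA}

We keep the notation of Section \ref{sec-main}. It suffices to find, for every small $\eta>0$ and every large $J$, a finitely supported sequence $a\geq0$ in $[N_J,\infty)$ such that
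\begin{equation}\label{packet}
S(a)=1,\qquad\E\Big[\sup_K\Big|\sum_na_nZ_n\Big|\Big]\lesssim\sqrt\eta .
\end{equation}
Indeed, add such sequences for $\eta=4^{-i}$, choosing them so that they occupy disjoint blocks $I_j$. The sum is bounded and has $S(a)=+\infty$. By Jensen's inequality, the expectation in \eqref{packet} does not increase when terms are deleted. So the series converges in $L^1(\Omega;C_0(K))$, and hence almost surely.

\subsection{Proof of (1)}

Let $\widehat K=K\cup\{\infty\}$ be the one-point compactification of $K$, and assume $2^J\geq1/\eta$. For $j\geq J$, call \emph{$j$-small} the trace on $\widehat K$ of a union of $\{\infty\}\cup\{|x|>N_j^b\}$ and at most $N_j^\eta$ open balls of radius $N_j^{-b}$. Such a set is open in $\widehat K$.

We claim that there are finitely many weights $p_i\geq0$ with sum $1$, and $j_i$-small sets $U_i$ with $j_i\geq J$, such that
\begin{equation}\label{cover}
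\sum_ip_i\mathbf 1_{\widehat K\setminus U_i}\leq\eta\quad\text{on }\widehat K .
\end{equation}
Suppose not. Let $\mathcal C$ be the convex hull of the continuous functions on $\widehat K$ that dominate $\mathbf 1_{\widehat K\setminus U}$ for some small set $U$. Then $\mathcal C$ does not meet the open convex set $\{\phi:\max\phi<\eta\}$. The Hahn--Banach and Riesz theorems give a probability measure $\mu$ on $\widehat K$ with $\int\phi\,d\mu\geq\eta$ for all $\phi\in\mathcal C$. Hence $\mu(\widehat K\setminus U)\geq\eta$ for every small $U$, and in particular $\mu(K)>0$. If $N_{j+1}^{-b}<r\leq N_j^{-b}$, then $r^{-\eta/(2b)}\leq N_j^\eta$. So the normalized restriction of $\mu$ to $K$ satisfies \eqref{dimL} with $s=\eta/(2b)$ and $\kappa=\eta$. This contradicts $\dL K=0$.

Set $Y_i=2^{-j_i/2}Z_{N_{j_i}}$ and $Y=\sum_ip_iY_i$. Then $Y=\sum a_nZ_n$ with $S(a)=1$, and \eqref{block} gives $\E\|Y_i\|_\infty^2\lesssim1$. By Lemma \ref{mesh} and \eqref{max}, applied to the centers of the balls,
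\[
\E\Big[\sup_{U_i\cap K}|Y_i|\Big]\lesssim2^{-j_i/2}(1+\eta2^{j_i})^{1/2}+N_{j_i}^{-1}\lesssim\sqrt\eta .
\]
Finally, \eqref{cover} and Cauchy--Schwarz give
\[
\sup_K|Y|\leq\sum_ip_i\sup_{U_i\cap K}|Y_i|+\sqrt\eta\,\Big(\sum_ip_i\|Y_i\|_\infty^2\Big)^{1/2},
\]
and \eqref{packet} follows.

\subsection{Proof of (2)}

We construct bases in which, for $x\in K$, the vector $v_n(x)$ is close in $\ell^2$ to a vector of bounded $\ell^1$ norm.

\textbf{Step 1.} Fix $0<p<p'<1$ and $\theta\in C_c^\infty((p,p'))$, and let $I=\N\cap(pn,p'n)$. Let $\mathcal J_I$ be the matrix of multiplication by $y$, compressed to the span of $(h_k)_{k\in I}$. It is tridiagonal, with off-diagonal entries $\sqrt{(k+1)/2}$. For $|y|\leq1$, put
\[
z_\theta(y)=n^{-1/4}\big(\theta(k/n)h_k(y)\big)_{k\in I}.
\]
We claim that, in an orthonormal eigenbasis of $\mathcal J_I$, this vector has $\ell^1$ norm $O_\theta(1)$ for large $n$.

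Write $I=\{k_0,\dots,k_1-1\}$. The eigenvalues of $\mathcal J_{[0,k_1)}$ are the zeros of $h_{k_1}$. By Sturm's comparison theorem they are at least $\pi/\sqrt{2k_1+1}$ apart. This matrix differs from $\mathcal J_{[0,k_0)}\oplus\mathcal J_I$ by a matrix of rank two. So every interval of length $n^{-1/2}$ contains $O(1)$ of the eigenvalues $y_i$ of $\mathcal J_I$, and
\[
\sum_i\frac1{1+n(y_i-y)^2}\lesssim1 .
\]
Next, $|h_k(y)|\lesssim(1+k)^{-1/4}$ gives $|z_\theta(y)|=O_\theta(1)$. By the three-term recurrence for $h_k$, each entry of $(\mathcal J_I-y)z_\theta(y)$ is $O_\theta(1/n)$. Hence the coordinates $z_i$ of $z_\theta(y)$ in the eigenbasis satisfy $\sum_i(1+n(y_i-y)^2)z_i^2=O_\theta(1)$. The claim follows by Cauchy--Schwarz.

\textbf{Step 2.} Let $D=d-1$ and $x=(x',x_d)$. For $k\in\N^D$ write $|k|=\sum k_i$ and $h_k(x')=\prod h_{k_i}(x_i)$. We start from the basis $\pm h_k(x')h_{n-|k|}(x_d)$, $|k|\leq n$, of $E_n$. Let $\beta_j=|h_{2\lfloor j/2\rfloor}(0)|$, which is equivalent to a constant times $j^{-1/4}$. Recall that $h_j(0)=0$ for odd $j$. With a suitable choice of signs,
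\[
v_{n,k}(x',0)=m_n^{-1/2}\beta_{n-|k|}\,\tilde h_k(x'),\qquad\tilde h_k(x')=\tfrac12\big(h_k(x')+(-1)^nh_k(-x')\big).
\]

Let $\Sigma=\{\tau\in(0,\infty)^D:\sum\tau_i<1\}$. For $\tau\in\Sigma$ and $k=\lfloor n\tau\rfloor$, the number $n^{D/4}m_n^{-1/2}\beta_{n-|k|}$ tends to $\Theta(\tau)=c(1-\sum\tau_i)^{-1/4}$, for some $c>0$. This function is square integrable for the measure $d\varpi=\prod\tau_i^{-1/2}d\tau$ on $\Sigma$. Choose finitely many disjoint open cubes $Q$, relatively compact in $\Sigma$, and a function
\[
\Theta_\eta(\tau)=\sum_Q\prod_i\theta_{Q,i}(\tau_i)\qquad\text{with}\qquad\int_\Sigma|\Theta-\Theta_\eta|^2\,d\varpi\leq\eta^2,
\]
where $\theta_{Q,i}$ is smooth and compactly supported in the $i$-th side of $Q$.

Put $v'_{n,k}(x')=n^{-D/4}\Theta_\eta(k/n)\tilde h_k(x')$. For $x'\in[-1,1]^D$,
\[
|v_n(x',0)-v_n'(x')|^2\lesssim n^{-D}\sum_{|k|\leq n}\big|n^{D/4}m_n^{-1/2}\beta_{n-|k|}-\Theta_\eta(k/n)\big|^2\prod_i\Big(\frac{1+k_i}n\Big)^{-1/2}.
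\]
The right-hand side tends to $\int_\Sigma|\Theta-\Theta_\eta|^2d\varpi$ by dominated convergence. A multiple of $|1-\sum\tau_i|^{-1/2}\prod\tau_i^{-1/2}$ on $[0,2]^D$ serves as a majorant. So $|v_n-v_n'|\lesssim\eta$ on $K$ for large $n$.

\textbf{Step 3.} We now change the basis of $E_n$. On each box of indices $\N^D\cap nQ$, we use the tensor product of the eigenbases of Step 1. The other basis vectors are left unchanged. The vector $v_n'(x')$ is a linear combination, with a number of terms independent of $n$, of the tensor products $\bigotimes_iz_{\theta_{Q,i}}(x_i)$ and $\bigotimes_iz_{\theta_{Q,i}}(-x_i)$. In the new basis its $\ell^1$ norm is therefore at most some $C_\eta$, independent of $n$ and $x'$.

For random signs, $v_n'$ thus contributes at most $C_\eta$ to $|Z_n|$. We apply \eqref{max} to $v_n-v_n'$ on an $n^{-b}$-net of $K$, and then Lemma \ref{mesh} and \eqref{block}. This gives
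\[
\E\Big[\sup_K|Z_n|\Big]\leq C_\eta+C\eta\sqrt{\log n}+C .
\]
Taking a single $n=N_j$, with $j$ large and $a_n=2^{-j/2}$, yields \eqref{packet}. Distinct values of $\eta$ use distinct values of $n$, so the choices of bases are compatible. \qed

\section{Proof of Lemma \ref{mesh}}\label{appB}

Let $\|u\|_2=1$, and let $\lambda^2\geq1$ bound the eigenvalues involved, with $\lambda\lesssim N$. Put $t=\lambda^{-2}$ and $\tilde u=e^{tH}u$. Then $\|\langle x\rangle^\alpha\tilde u\|_2\lesssim\lambda$, and \eqref{heat} gives
\[
\langle x\rangle^\alpha|u(x)|\lesssim\|\langle\cdot\rangle^\alpha p_t\|_2\,\|\langle\cdot\rangle^\alpha\tilde u\|_2\lesssim\lambda^{d/2+1}.
\]
The same bound holds for $\lambda^{-2}Hu$. Hence $|\Delta u|\leq|Hu|+V|u|\lesssim\lambda^{d/2+3}\langle x\rangle^\alpha$. The interior estimate $|\nabla u(x)|\lesssim\sup_{B(x,1)}(|u|+|\Delta u|)$ gives the same bound for $\nabla u$.

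By \eqref{conc}, $1\lesssim R^d\|u\|_\infty^2$. So there is $C$ such that, for all $N\geq2$,
\[
|u(x)|\leq N^C\langle x\rangle^{-\alpha}\|u\|_\infty,\qquad|\nabla u(x)|\leq N^C\langle x\rangle^\alpha\|u\|_\infty .
\]
Choose $b_1$ such that $|u(x)|\leq\|u\|_\infty/(2N)$ for $|x|\geq N^{b_1}$. This proves both assertions when $x$ and $y$ lie in that region. Otherwise $x$ and $y$ lie in $B(0,N^{b_1}+1)$, and the gradient bound gives the second assertion for $b\geq b_1$ large enough. \qed

\section{Proof of Lemma \ref{sz}}\label{appC}

The main theorem of \cite{SmZ}, for the flat metric, reads as follows. Let $W\in C^\infty(\R^2)$ be real and let $A\subset\R^2$ be compact. There is $C(W,A)$ such that $\sup_A|u|\leq C(W,A)h^{-1/2}$ whenever $0<h\leq1$ and $u\in H^2(\R^2)$ has compact support, with $\|u\|_2\leq1$ and $\|(-h^2\Delta+W)u\|_2\leq h$.

Suppose that Lemma \ref{sz} fails. Then there are admissible triples $(W_j,h_j,U_j)$, $j\geq1$, with $h_j^{1/2}|U_j(0)|\geq j2^{j^2}$. Let $r_j=2^{-j}$ and $x_j=(4r_j,0)$, so that the discs $B(x_j,r_j)$ are disjoint. Take $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac12B$, and set
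\[
W(x)=\sum_jr_j^{2j}\,(\chi W_j)\Big(\frac{x-x_j}{r_j}\Big),\qquad u_j(x)=\frac1{r_j}U_j\Big(\frac{x-x_j}{r_j}\Big).
\]
The series converges in every $C^k$ norm, so $W$ is smooth. With $h=h_jr_j^{j+1}$, we have $\|u_j\|_2\leq1$ and $\|(-h^2\Delta+W)u_j\|_2\leq r_j^{2j}h_j\leq h$. The theorem, applied at the point $x_j$, gives $h_j^{1/2}|U_j(0)|\leq Cr_j^{(1-j)/2}\leq C2^{j^2}$ with $C$ independent of $j$. This is a contradiction. \qed

\begin{thebibliography}{SmZ13}

\bibitem[BL13]{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 917--962.

\bibitem[Dud67]{Du} R. M. Dudley, \emph{The sizes of compact subsets of Hilbert space and continuity of Gaussian processes}, J. Funct. Anal. 1 (1967), 290--330.

\bibitem[Fer75]{Fe} X. Fernique, \emph{R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes}, Lecture Notes in Math. 480, Springer, 1975, 1--96.

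\bibitem[Ime19]{Im19} R. Imekraz, \emph{Multidimensional Paley--Zygmund theorems and sharp $L^p$ estimates for some elliptic operators}, Ann. Inst. Fourier 69 (2019), 2723--2809.

\bibitem[Ime22]{Im22} R. Imekraz, \emph{A necessary and sufficient condition for probabilistic continuity on a boundaryless compact Riemannian manifold}, J. \'Ec. polytech. Math. 9 (2022), 747--805.

\bibitem[IL25]{IL} R. Imekraz and M. Latocca, \emph{Almost sure uniform convergence of random Hermite series}, arXiv:2506.03858.

\bibitem[IRT16]{IRT} R. Imekraz, D. Robert and L. Thomann, \emph{On random Hermite series}, Trans. Amer. Math. Soc. 368 (2016), 2763--2792.

\bibitem[Kah85]{Ka} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem[KT05]{KT} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. 128 (2005), 369--392.

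\bibitem[KTZ07]{KTZ} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e 8 (2007), 885--916.

\bibitem[LT91]{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem[Led81]{Le} F. Ledrappier, \emph{Some relations between dimension and Lyapounov exponents}, Comm. Math. Phys. 81 (1981), 229--238.

\bibitem[MP81]{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier series with applications to harmonic analysis}, Ann. of Math. Studies 101, Princeton, 1981.

\bibitem[Mon71]{Mon} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem[Mor68]{Mor} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem[PZ30]{PZ} R. E. A. C. Paley and A. Zygmund, \emph{On some series of functions}, Proc. Cambridge Philos. Soc. 26 (1930), 337--357 and 458--474.

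\bibitem[PV99]{PV} B. Perthame and L. Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.

\bibitem[SZ54]{SaZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.

\bibitem[Sim82]{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.

\bibitem[SmZ13]{SmZ} H. F. Smith and M. Zworski, \emph{Pointwise bounds on quasimodes of semiclassical Schr\"odinger operators in dimension two}, Math. Res. Lett. 20 (2013), 401--408; arXiv:1209.2721.

\bibitem[You82]{Yo} L.-S. Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems 2 (1982), 109--124.

\end{thebibliography}

\end{document}
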